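\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\renewcommand{\S}{\Sigma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Ricci flow with prescribed geodesic curvature]{The Ricci flow on surfaces with prescribed geodesic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ricci flow, prescribed Gaussian and geodesic curvature, Moser--Trudinger inequality, harmonic measure.}
\subjclass[2020]{53E20, 35K55, 35B40, 53C18.}

\begin{document}

\begin{abstract}
We determine the long time behavior of the Ricci flow on a compact surface whose boundary has prescribed geodesic curvature. No assumption is made on the topology, the sign of the curvatures or the symmetry of the initial metric. The area preserving flow converges to a metric of constant curvature, unless the surface is a disk and a single bubble forms. The unnormalized flow shrinks to a hemisphere or to a flat surface, converges, bubbles, or expands. In the last case its growth exponent is governed by the harmonic measure of the convex part of the boundary. The same alternatives hold for the flows which also prescribe the Gaussian curvature. On the disk, for nonnegative prescribed Gaussian curvature, we prove that the threshold between shrinking and expansion is sharp.
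\end{abstract}

\maketitle

\section{Introduction}

Let $\S$ be a compact connected surface with nonempty boundary and Euler characteristic $\chi$. We write $K_g$ for the Gaussian curvature of a metric $g$ and $h_g$ for the geodesic curvature of $\de\S$. Each conformal class contains a metric $g_0$ with geodesic boundary and constant curvature $K_0=\operatorname{sgn}\chi$. Given smooth functions $K$ on $\S$ and $h$ on $\de\S$, the metric $g=e^{2u}g_0$ has $K_g=K$ and $h_g=h$ exactly when
\begin{equation}\label{ell}
\begin{cases}-\Delta u+K_0=Ke^{2u}&\text{in }\S,\\ \de_\nu u=he^u&\text{on }\de\S.\end{cases}
\end{equation}
On the disk, Cruz-Bl\'azquez and Ruiz \cite{CR} solved \eqref{ell} for nonnegative symmetric data. Blow-up analysis and existence results without symmetry followed in \cite{JLMR,R,S2}. For other surfaces, with $K<0$, see \cite{LMR}.

This paper concerns the evolution problem whose equilibria are the solutions of \eqref{ell},
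\begin{equation}\label{flow}
\de_tg=2(K-K_g)\,g\ \text{ in }\S,\qquad h_g=h\ \text{ on }\de\S,
\end{equation}
and its area preserving version
\begin{equation}\label{nflow}
\de_tg=2(K+\lambda(t)-K_g)\,g\ \text{ in }\S,\qquad h_g=h\ \text{ on }\de\S,
\end{equation}
where $\lambda(t)$ is the $g$-average of $K_g-K$. The initial metric is always smooth with geodesic curvature $h$; we call such metrics \emph{admissible}. For $K=0$ these are the Ricci flow and the normalized Ricci flow which keep the geodesic curvature fixed.

On closed surfaces the normalized Ricci flow always converges to constant curvature, by the theorems of Hamilton \cite{Ha} and Chow \cite{Ch}. Brendle \cite{B1} proved the same for $h=0$. For $h\not\equiv0$ only special situations have been understood. The closest work is that of Cortissoz and Murcia \cite{CM1}. They assume that the initial curvature is positive and that $h\ge0$, and prove that the rescaled flow converges to a hemisphere along subsequences. They also treat long time existence of the rescaled flow on rotationally symmetric disks with $h\le0$. Cylinders are studied in \cite{CM2,CRe}, under sign or symmetry conditions, and positively curved ancient solutions in \cite{BCD}. Li \cite{Li} obtains convergence to the complete hyperbolic metric for $K=-1$ and suitable time dependent boundary data. Flows with different boundary conditions appear in \cite{B2,CV,S2}; the one in \cite{S2} is the gradient flow of the functional introduced in \cite{CR}.

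The disk has a noncompact group of M\"obius maps, and this has to be taken into account. We say that $g$ \emph{bubbles along} $t_n\to\infty$ if $\S$ is a disk and there are M\"obius maps $\phi_n$, converging in the interior to a point $p\in\de\S$, such that $\phi_n^*g(t_n)$ converges uniformly to a smooth metric with constant Gaussian curvature and geodesic curvature $h(p)$. By \cite{HW}, the limit is a geodesic ball of a space form.

Our first result extends the theorem of Hamilton and Chow to arbitrary boundary curvature.

\begin{theorem}\label{T1}
Every solution of \eqref{nflow} exists for all $t\ge0$. Either it converges smoothly to a metric with $K_g-K$ constant and $h_g=h$, or $\S$ is a disk and every sequence $t_n\to\infty$ has a subsequence along which $g$ bubbles. If $K$ and $h$ are constant, the solution converges on the disk as well.
\end{theorem}

Bubbling cannot be omitted. For $K=0$ and $h=2+\cos\theta$, the Kazdan--Warner identity of the disk (see \cite{JLMR}) shows that \eqref{nflow} has no equilibrium.

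Next we classify the solutions of \eqref{flow}, and in particular all their singularities. Set $\kappa=-|\S|^{-1}\int_{\de\S}h$, computed with $g_0$.

\begin{theorem}\label{T2}
Let $g(t)$, $0\le t<T$, be a maximal solution of \eqref{flow}, with area $A(t)$. Exactly one of the following occurs as $t\to T$.
\begin{enumerate}
\item \emph{Shrinking:} $A(t)\to0$. In this case $\chi\ge0$.
\begin{itemize}
\item If $\S$ is a disk, then $T<\infty$ and $g(t)/(2(T-t))$ converges smoothly to a metric isometric to the unit hemisphere.
\item If $\chi=0$, then $\kappa\ge0$ and $g(t)/A(t)\to g_0/|\S|$ smoothly. Moreover $T<\infty$ if and only if $\kappa>0$, and then $g(t)/(T-t)^2\to\kappa^2g_0$.
\end{itemize}
\item \emph{Convergence:} $T=\infty$ and $g(t)$ converges smoothly to a solution of \eqref{ell}.
\item \emph{Bubbling:} $T=\infty$ and $g$ bubbles along some sequence, the limit having curvatures $K(p)$ and $h(p)$.
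\item \emph{Expansion:} $T=\infty$ and $A(t)\to\infty$.
\end{enumerate}
\end{theorem}

For the Ricci flow we also describe the expansion. Let $\omega_+(x)$ and $\omega_-(x)$ be the harmonic measures of $\{h>0\}$ and $\{h<0\}$ seen from $x$.

\begin{theorem}\label{T3}
Let $K=0$ and $h\not\equiv0$, and let $g=e^{2u}g_0$ be an expanding solution of \eqref{flow}. Then $h$ is positive somewhere, $\min_\S u(t)\to+\infty$, and
\[
\omega_+\le\liminf_{t\to\infty}\frac{2u}{\log t}\le\limsup_{t\to\infty}\frac{2u}{\log t}\le1-\omega_-
\]
locally uniformly in the interior. In particular, if $\{h=0\}$ has length zero,
\[
g(x,t)=t^{\,\omega_+(x)+o(1)}g_0(x).
\]
If $h>0$, then $g(t)/2t$ converges locally smoothly to the complete hyperbolic metric of the interior.
\end{theorem}

Together with the Gauss--Bonnet formula, these results give the following picture for the Ricci flow from any admissible metric.

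\begin{center}\small
\begin{tabular}{l|l|l}
&$h\le0$, $h\not\equiv0$&$h>0$\\ \hline
disk&shrinks to a hemisphere&see Theorem \ref{T4}\\
$\chi=0$&shrinks in finite time, flat profile&$g/2t\to$ complete hyperbolic metric\\
$\chi<0$&converges to a flat metric&$g/2t\to$ complete hyperbolic metric
\end{tabular}
\end{center}

Finally we return to the setting of \cite{CR}. We call a solution of \eqref{flow} a \emph{threshold solution} if it neither shrinks nor expands.

\begin{theorem}\label{T4}
Let $\S$ be the disk, with a fixed conformal class. Assume that $K\ge0$ and that $K$ or $h$ is positive somewhere.
\begin{enumerate}
\item The admissible metrics which shrink, and those which expand, form nonempty open sets in the $C^\infty$ topology, and their union is dense.
\item If $g_1\le g_2$ are distinct solutions, then $g_1$ shrinks or $g_2$ expands.
\item Let $K$ and $h$ be invariant under a group $G\subset O(2)$ with no fixed point on $\de\S$. Then $G$-invariant threshold solutions exist, and each of them converges to a solution of \eqref{ell}.
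\end{enumerate}
\end{theorem}

For smooth data, part (3) gives a dynamical proof of \cite[Theorem 1.1]{CR}. Two questions are not settled here: whether the bubbling point is unique, and what the profile of expansion is when $K\not\equiv0$.

Let us comment on the proofs. For the Ricci flow the curvature satisfies the Robin condition $\de_{\nu_g}K_g=hK_g$, which obstructs the usual maximum principle arguments. We use no pointwise curvature estimates. As in \cite{S1}, we work with the Liouville energy, and we conclude by the \L ojasiewicz--Simon method \cite{Si}. The starting point is that, at bounded area, the boundary term of the energy is of lower order, whatever the size of $h$.

Expansion requires a different idea, since large area does not by itself make the metric large everywhere. We show that below any metric of large area and very negative energy there is a subsolution of almost the same energy, or lower. In the variable $w=e^{-u}$ the boundary condition is linear and the interior operator is concave. This lets us deform the subsolution until it becomes singular at a boundary point, and the growth then spreads from that point to the whole surface.

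Section 2 contains the variational setting and the basic estimates. Theorems \ref{T1} and \ref{T2} are proved in Section 3, Theorem \ref{T3} in Section 4 and Theorem \ref{T4} in Section 5.

\section{Variational Setting}

\subsection{Notations}
Operators and measures refer to $g_0$, so that $K_0|\S|=2\pi\chi$. If $\chi=1$, then $(\S,g_0)$ is the upper unit hemisphere. We write $\int$ and $\oint$ for integrals over $\S$ and $\de\S$, $\|\cdot\|$ for the norm of $L^2(\S)$, and $\bar u$ for the mean of $u$ on $\S$. The positive constants $c$, $C$ may vary. We let $\tau\ge0$ be the solution of
\[
\Delta\tau=-1\ \text{ in }\S,\qquad\tau=0\ \text{ on }\de\S .
\]

\subsection{Variational formulation}
For $u\in H^1(\S)$ define
\begin{gather*}
A=\int e^{2u},\qquad L=\oint e^u,\qquad m=\int Ke^{2u}+\oint he^u,\\
D=\frac12\int|\nabla u|^2+K_0\int u,\qquad E=D-\frac12\int Ke^{2u}-\oint he^u .
\end{gather*}
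Both flows have the form
\begin{equation}\label{gen}
e^{2u}u_t=\Delta u-K_0+fe^{2u}\ \text{ in }\S,\qquad\de_\nu u=ke^u\ \text{ on }\de\S,
\end{equation}
with $k=h$ and $f=K+\lambda$. Here $\lambda=0$ for \eqref{flow} and $\lambda=(2\pi\chi-m)/A$ for \eqref{nflow}. Put $N=\|\de_te^u\|$. Testing \eqref{gen} with $u_t$ and with $1$ gives
\begin{equation}\label{id}
\frac{dE}{dt}=-N^2,\qquad\frac{dA}{dt}=2(m+\lambda A-2\pi\chi),\qquad\Big|\frac{d}{dt}\sqrt A\Big|\le N .
\end{equation}
In particular, for $t<t'$,
\begin{equation}\label{hol}
\|e^{u(t')}-e^{u(t)}\|^2\le(t'-t)\big(E(u(t))-E(u(t'))\big).
\end{equation}

The function $w=e^{-u}$ satisfies
\begin{equation}\label{weq}
w_t=w^2P(w)-(K+\lambda)w,\qquad\de_\nu w=-h,
\end{equation}
where
\[
P(w)=\Delta w-\frac{|\nabla w|^2}{w}+K_0w=w\,(\Delta\log w+K_0).
\]
Standard parabolic theory \cite{LSU,Lu} provides a unique maximal solution for admissible data. It is of class $C^{2+\alpha,1+\alpha/2}$, is smooth for $t>0$, depends continuously on the data, and can be continued while $u$ stays bounded in $C^3(\S)$. For \eqref{flow} the usual comparison principle holds.

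Let $q_h$ be the solution of $\Delta q_h=\kappa$, $\de_\nu q_h=-h$, $\min q_h=0$.

\begin{lemma}\label{bar}
Consider the flow \eqref{flow}.
\begin{enumerate}
\item If $\chi=1$, or if $\chi=0$ and $\kappa>0$, there is $M_0$ such that $T<\infty$ for every solution with $w\ge M_0$ at some time.
\item If $\chi=0$ and $\kappa\le0$, then $w$ is bounded on bounded time intervals.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case $P(M+q_h)\ge2c>0$ for large $M$. Hence $M(t)+q_h$ is a subsolution of \eqref{weq} if $M'=cM^2$ and $M$ is large initially, and it blows up in finite time. In the second case $P(M+q_h)\le0$, so $M(t)+q_h$ is a supersolution if $M'=(M+\max q_h)\max|K|$.
\end{proof}

\begin{remark}
On the flat cylinder $\mathbb S^1\times[-1,1]$, the function $w=M+x^2/2$ with $M$ large gives a metric with $K_g>0$ and $h_g=-1$. By (1), its Ricci flow has $T<\infty$. This corrects the assertion of global existence for the unnormalized flow in Theorem 1 of the preprint \cite{CM2}.
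\end{remark}

\subsection{Moser--Trudinger inequalities}
By the Moser--Trudinger inequalities, for every real $p$ the map $u\mapsto e^{pu}$ sends weakly convergent sequences of $H^1(\S)$ to convergent sequences of $L^1(\S)$ and of $L^1(\de\S)$.

Let $\chi=1$. For a M\"obius map $\phi$ define $u_\phi$ by $e^{2u_\phi}g_0=\phi^*(e^{2u}g_0)$. The quantities $A$, $L$, $D$ are invariant under $u\mapsto u_\phi$. The barycenter
\[
\xi(u)=A^{-1}\int(x_1,x_2)\,e^{2u}
\]
lies in the open unit disk. It is a Lipschitz function of $e^u\in L^2$ on any set where $A$ lies between two positive constants. For every $u$ there is $\phi$ with $\xi(u_\phi)=0$; see \cite{CY,S2} for this and for the invariance of $D$. We use the inequalities
\begin{align}
\pi\log\frac{A}{2\pi}&\le D,\label{ono}\\
\log A&\le\frac1{3\pi}\|\nabla u\|^2+2\bar u+C_r\qquad\text{if }|\xi(u)|\le r<1.\label{aub}
\end{align}
After even reflection, \eqref{ono} is Onofri's inequality \cite{On}, and \eqref{aub} is the improved inequality of Aubin and Chen--Li \cite{Au,CL}, which allows any coefficient above $1/(4\pi)$.

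If $\chi\le0$, we agree that $\xi=0$ and that $\phi$ is the identity.

\begin{proposition}\label{key}
Let $A(u)\le M$, and let $v=u_\phi$ satisfy $|\xi(v)|\le r<1$. Then
\[
\|\nabla v\|^2\le12\big(E(u)-\pi\chi\log A(u)\big)+C,\qquad L(u)\le C\sqrt{A(u)}\,(1+\|\nabla v\|),
\]
where $C$ depends only on $g_0$, $M$, $r$ and bounds for $|K|$, $|h|$. In particular $E$ is bounded from below on $\{1/M\le A\le M\}$, and on this set an upper bound for $E(u)$ gives a bound for $v$ in $H^1$.
\end{proposition}

\begin{proof}
The second inequality is the trace inequality $W^{1,1}(\S)\to L^1(\de\S)$ applied to $e^v$. By \eqref{aub} if $\chi=1$, and by Jensen's inequality if $\chi\le0$,
\begin{equation}\label{Dlow}
\tfrac16\|\nabla v\|^2\le D(u)-\pi\chi\log A(u)+C,
\end{equation}
with $C$ independent of $M$. Moreover $D(u)\le E(u)+C(1+\|\nabla v\|)$, and the last term can be absorbed. Finally, when $\|\nabla v\|$ is bounded, so is $2\bar v-\log A$.
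\end{proof}

\subsection{Regularity and a gradient inequality}

\begin{lemma}\label{reg}
Let $u$ be a smooth solution of \eqref{gen} on $\S\times[0,t_2]$, with $|f|$, $|k|$ and $\|u(t)\|_{H^1}$ at most $M$. For $0<t_1<t_2$, $u$ is bounded in a H\"older norm on $\S\times[t_1,t_2]$, in terms of $M$, $t_1$, $t_2$. For solutions of \eqref{flow} or \eqref{nflow}, all derivatives are bounded there too, in terms of these constants and of $K$, $h$.
\end{lemma}

\begin{proof}
Let $\sigma=\pm1$, $y=e^{\sigma u}$ and $p\ge4$. We test \eqref{gen} with $\sigma y^p$ and estimate the boundary term by
\[
M\oint y^{p+\sigma}\le C\int y^{p+\sigma}(1+p|\nabla u|)\le\frac p2\int y^p|\nabla u|^2+Cp\int(1+y^{p+2}).
\]
The result, which does not use the $H^1$ bound, is
\begin{equation}\label{mos}
\frac d{dt}\int y^{p+2\sigma}+\|\nabla y^{p/2}\|^2\le Cp^2\int(1+y^{p+2}).
\end{equation}
Set $p_j=6+2(3/2)^j$, so that $p_{j+1}+2=p_j+(p_j-2)/2$. Set also $I_j=[(1-2^{-j})t_1,t_2]$ and $Y_j=1+\int_{I_j}\int y^{p_j+2}$. A cutoff in time gives
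\[
\sup_{I_{j+1}}\int y^{p_j-2}+\int_{I_{j+1}}\|y^{p_j/2}\|_{H^1}^2\le C^{j+1}Y_j .
\]
By the Cauchy--Schwarz inequality and the embedding $H^1\subset L^4$,
\[
\int y^{p_{j+1}+2}\le C\|y^{p_j/2}\|_{H^1}^2\Big(\int y^{p_j-2}\Big)^{1/2}.
\]
Hence $Y_{j+1}\le(C^{j+1}Y_j)^{3/2}$. The $H^1$ bound controls $Y_0$, so $Y_j^{(2/3)^j}\le C$. Thus $y\le C$ on $\S\times[t_1,t_2]$, for both values of $\sigma$.

Now $z=e^{2u}$ solves $z_t=\operatorname{div}(z^{-1}\nabla z)-2K_0+2fz$, with conormal derivative $2k\sqrt z$. This equation is uniformly parabolic with bounded data. Since $t_1$ is arbitrary, the De Giorgi--Nash--Moser estimate gives the H\"older bound. The last statement follows by the usual Schauder bootstrap, because $\lambda$ is as regular in time as $u$. See \cite{LSU,Lie} for these linear estimates.
\end{proof}

For \eqref{flow} put $F=E$. For \eqref{nflow} with area $a$ put $F(u)=E\big(u-\frac12\log(A(u)/a)\big)$. In both cases, along the flow,
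\begin{equation}\label{grad}
F'(u)\psi=-\int e^{2u}u_t\,\psi .
\end{equation}
The norms of $u$ in $L^j(\S)$ and $L^j(\de\S)$ are at most $C\sqrt j\,\|u\|_{H^1}$, so $F$ is real analytic on $H^1$. Its Hessian is a compact perturbation of the Riesz isomorphism, and hence is Fredholm of index zero. Under these conditions the \L ojasiewicz--Simon inequality holds \cite[Theorem 1]{FM}: for each critical point $U$ there are $\theta\in(0,\frac12]$ and $C$ such that
\begin{equation}\label{LS}
|F(v)-F(U)|^{1-\theta}\le C\|F'(v)\|_{(H^1)^*}\qquad\text{for $v$ near $U$ in }H^1 .
\end{equation}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

We first treat solutions whose area tends neither to zero nor to infinity.

\begin{proposition}\label{mid}
Let $u$ be a maximal solution of \eqref{flow} or \eqref{nflow}. Assume that $t_n\to T$ and $1/M\le A(t_n)\le M$. Then $T=\infty$ and $N\in L^2(0,\infty)$. Either $u$ converges smoothly to an equilibrium, or $g$ bubbles along a subsequence of $t_n$, with limit curvature $K(p)$ in the case of \eqref{flow}. Convergence holds if $\liminf|\xi(u(t_n))|<1$, and also if $K$ and $h$ are constant.
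\end{proposition}

\begin{proof}
By Proposition \ref{key} and monotonicity, $E$ is bounded along the flow, so $N\in L^2(0,T)$. Suppose $T<\infty$. By \eqref{hol}, $e^u$ has a nonzero limit in $L^2$, so $|\xi(u)|\le r<1$ and $A$ stays between positive constants. Proposition \ref{key} and Lemma \ref{reg} then allow us to continue the solution. Hence $T=\infty$.

We pass to a subsequence. If $|\xi(u(t_n))|\le r<1$, let $\phi_n$ be the identity. If $|\xi(u(t_n))|\to1$, choose $\phi_n$ with $\xi(u(t_n)_{\phi_n})=0$. Put $v_n(t)=u(t_n-1+t)_{\phi_n}$. This solves \eqref{gen} with $f=K\circ\phi_n+\lambda$ and $k=h\circ\phi_n$.

The left side of \eqref{hol} is M\"obius invariant, so the oscillation of $e^{v_n}$ in $L^2$ over $0\le t\le2$ tends to zero. By Proposition \ref{key}, $v_n$ is bounded in $H^1$ and $\lambda$ is bounded on this interval. By Lemma \ref{reg}, a subsequence converges uniformly on $\S\times[1,2]$ to a function $U\in H^1$ independent of time.

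Assume $|\xi(u(t_n))|\to1$. Then $\phi_n$ has no subsequence converging to a M\"obius map, since otherwise $u(t_n)$ would subconverge uniformly. So we may assume that $\phi_n\to p\in\de\S$ at all points but one boundary point. By dominated convergence in the weak form of \eqref{gen}, $U$ is a weak, and hence smooth, solution of \eqref{ell} with constant data $K(p)+\lim\lambda(t_n)$ and $h(p)$. This is bubbling.

Assume now that $\phi_n$ is the identity, or that $K$ and $h$ are constant. Then $v_n$ solves the original flow and $v_n(1)\to U$ smoothly. Thus $U$ is a critical point of $F$ and $E(U)=\lim_{t\to\infty}E(u(t))$. For small $\delta$, consider the condition
\[
\|e^{v_n}-e^U\|\le\delta\quad\text{on }[t-1,t].
\]
By Proposition \ref{key} and Lemma \ref{reg}, it bounds $v_n(t)$ in every $C^j$, uniformly in $n$, $t$ and $\delta$. After decreasing $\delta$, it therefore places $v_n(t)$ in the neighborhood where \eqref{LS} holds.

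Let $[0,t^*)$ be the maximal interval on which $\|e^{v_n}-e^U\|<\delta$; for large $n$ we have $t^*>2$. On $[1,t^*)$, \eqref{grad} and \eqref{LS} give $(E-E(U))^{1-\theta}\le CN$. Together with $dE/dt=-N^2$ this yields
\[
\int_1^{t^*}\|\de_te^{v_n}\|\,dt\le C\big(E(v_n(1))-E(U)\big)^\theta .
\]
The right side tends to zero, so $t^*=\infty$ for large $n$. Fix such an $n$. Then $e^{v_n(t)}$ converges in $L^2$ as $t\to\infty$, and $v_n(t)$ converges smoothly because of the $C^j$ bounds. The same holds for $u$, and its limit is an equilibrium since $N\in L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The area is constant, so Proposition \ref{mid} applies to every sequence $t_n\to T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The four cases exclude each other. By \eqref{mos} with $\sigma=1$ and $p=4$, the area grows at most exponentially, so $A\to\infty$ implies $T=\infty$. In view of Proposition \ref{mid}, it remains to describe the case $A\to0$.

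The first inequality of Proposition \ref{key} shows that $\chi\ge0$. Define
\[
\mu=\sqrt{A/|\S|},\qquad v=u-\log\mu,\qquad ds=\mu^{-2}dt,\qquad\e=\sqrt\mu .
\]
The same proposition gives $L\le C\mu(1+|\log\mu|)^{1/2}$, and hence
\begin{equation}\label{small}
A+L+|m|\le C\e .
\end{equation}
By \eqref{id}, $b:=\mu_s/\mu=-K_0+m/|\S|$ tends to $-K_0$. Since $b$ is bounded and $\mu\to0$, we have $s\to\infty$ as $t\to T$. The function $v$ has area $|\S|$ and solves
\begin{equation}\label{resc}
e^{2v}v_s=\Delta v-K_0+\Big(K_0+\mu^2K-\frac m{|\S|}\Big)e^{2v},\qquad\de_\nu v=\mu he^v .
\end{equation}
The bootstrap in Lemma \ref{reg} applies to \eqref{resc} as well, because $\mu_s=b\mu$ and $m=\mu^2\int Ke^{2v}+\mu\oint he^v$.

Let $\tilde N=\|\de_se^v\|$ and $\mathcal E=E(u)-2\pi\chi\log\mu$. Since $\int e^{2v}v_s=0$, we have $\mu^2N^2=\tilde N^2+|\S|b^2$. Therefore
\begin{equation}\label{G}
\mathcal E_s=-\tilde N^2-bm,\qquad|\mathcal E-D(v)|\le C\e .
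\end{equation}

\emph{Case $\chi=0$.} By Proposition \ref{key}, $v$ is bounded in $H^1$, and hence in every $C^j$ for large $s$. Here $bm\ge0$, so $\int\tilde N^2ds<\infty$. Every limit of the time translates of $v$ is thus stationary. By \eqref{resc} it is harmonic with zero normal derivative, and its area is $|\S|$. Hence $v\to0$ smoothly, and
\[
\mu_t=\frac m{\mu|\S|}\longrightarrow-\kappa .
\]
As $\mu\to0$, this forces $\kappa\ge0$. If $\kappa>0$, then $T<\infty$ and $\mu/(T-t)\to\kappa$. If $\kappa=0$, then $T=\infty$ by Lemma \ref{bar}(2).

\emph{Case $\chi=1$.} Now $dA/dt\to-4\pi$, so $T<\infty$ and $\mu^2/(2(T-t))\to1$. For large $s$ we have $\e_s\le-\e/4$, and $D(v)\ge0$ by \eqref{ono}. By \eqref{small} and \eqref{G}, for a large constant $C_0$ the function $\hat{\mathcal E}=\mathcal E+C_0\e$ satisfies
\begin{equation}\label{Ghat}
0<\hat{\mathcal E}\le D(v)+C\e,\qquad-\hat{\mathcal E}_s\ge\tilde N^2+\e .
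\end{equation}
In particular $E(u)-\pi\log A$ is bounded from above. For each $s$ choose $\phi$ so that $z=v_\phi$ has zero barycenter. By Proposition \ref{key}, $z$ lies in a fixed set $\mathcal B=\{A=2\pi,\ \|z\|_{H^1}\le R\}$.

Let $F_0=D-\pi\log(A/2\pi)$, which is the functional $F$ for $K=h=0$ and $a=2\pi$. Its critical points in $\mathcal B$ are metrics of curvature $1$ with geodesic boundary. They are M\"obius images of $g_0$, so $D=0$ at all of them. Sequences in $\mathcal B$ with $F_0'\to0$ are precompact in $H^1$, since $F_0'$ is a compact perturbation of the Riesz map. So the critical set in $\mathcal B$ is covered by finitely many neighborhoods where \eqref{LS} holds, and $F_0'$ is bounded away from zero on the rest of $\mathcal B$. Hence, for some $\theta\in(0,\frac12]$,
\[
D(z)^{1-\theta}\le C\|F_0'(z)\|_{(H^1)^*}\qquad\text{on }\mathcal B .
\]
Pulling back \eqref{resc} by $\phi$ at a fixed time, we find
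\[
F_0'(z)\psi=\int\Big(\mu^2K\circ\phi-\frac m{2\pi}-v_s\circ\phi\Big)e^{2z}\psi+\mu\oint(h\circ\phi)\,e^z\psi .
\]
So $\|F_0'(z)\|_{(H^1)^*}\le C(\tilde N+\e)$. As $D(z)=D(v)$ and $\theta\le\frac12$, we obtain $\hat{\mathcal E}^{1-\theta}\le C(\tilde N^2+\e)^{1/2}$. By \eqref{Ghat},
\[
-\frac d{ds}\hat{\mathcal E}^\theta\ge c(\tilde N^2+\e)^{1/2}\ge c\tilde N .
\]
Thus $e^v$ converges in $L^2$, and $|\xi(v)|\le r<1$. By Proposition \ref{key} and Lemma \ref{reg}, $v$ itself converges smoothly. By \eqref{resc} the limit has curvature $1$ and geodesic boundary.
\end{proof}

\begin{remark}
The description of finite time singularities extends to data $h(x,t)$ smooth on $\de\S\times[0,\infty)$, as considered in \cite{CM1}: if $T<\infty$, then $A\to0$, $\chi\ge0$, and $g/A$ converges smoothly to a metric of constant curvature with geodesic boundary. Indeed, $dE/dt$ acquires a term $O(L)$, and $\int_0^TL\,dt<\infty$ by \eqref{mos} and the trace inequality. So $E$ is still bounded from above, and the first paragraph of the proof of Proposition \ref{mid} applies. The extra term in \eqref{G} is $O(\mu^2L)$, which is $O(\e)$ and integrable in $s$.
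\end{remark}

\section{Proof of Theorem \ref{T3}}

In this section $K=0$, $h\not\equiv0$, and $u=-\log w$ is an expanding solution of \eqref{flow}. The main task is to prove that $w\to0$ uniformly.

\subsection{Construction of barriers}
We begin with an estimate in the spirit of Ding and Liu \cite{DL}.

\begin{lemma}\label{area}
Let $u_n$ be smooth functions with $\de_\nu u_n=h_ne^{u_n}$, where $h_n\to h$ uniformly. Assume that $\Delta u_n$ is bounded in $L^1$ and that $D(u_n)-\oint h_ne^{u_n}\le C$. Then $A(u_n)$ is bounded.
\end{lemma}

\begin{proof}
Since $\oint h_ne^{u_n}=\int\Delta u_n$, we have $D(u_n)\le C$. If $\chi=1$ we conclude by \eqref{ono}.

Let $\chi\le0$. Take a smooth $\zeta\ge0$ whose trace is nonzero and supported in a closed arc where $h\ne0$. Integrating $\zeta\Delta u_n$ by parts gives $\oint\zeta e^{u_n}\le C(1+\|\nabla u_n\|)$. By the Jensen and Poincar\'e inequalities, $\bar u_n\le C(1+\|\nabla u_n\|)$. But $\frac12\|\nabla u_n\|^2\le C+2\pi|\chi|\bar u_n$. So $\|\nabla u_n\|$ and $\bar u_n$ are bounded from above, and hence so is $A(u_n)$.
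\end{proof}

It follows that
\begin{equation}\label{Einf}
E(u(t))\to-\infty .
\end{equation}
Otherwise $N\in L^2$, so $A\le C(1+t)$ by \eqref{id}, and $t_nN(t_n)^2\to0$ for some $t_n\to\infty$. At these times $\int|\Delta u-K_0|\le\sqrt A\,N\to0$, and Lemma \ref{area} contradicts $A\to\infty$.

A \emph{barrier} is a positive function $\psi\in C^2(\S)$ with
\[
P(\psi)<0\ \text{ in }\S,\qquad\de_\nu\psi>-h\ \text{ on }\de\S .
\]
Equivalently, $\psi^{-2}g_0$ has negative curvature and geodesic curvature less than $h$. If $w\le\psi$ at some time, the same is true afterwards.

\begin{lemma}\label{pen}
For every large $t$ there is a barrier $\psi\ge w(t)$ such that $E(-\log\psi)\le E(u(t))+1$.
\end{lemma}

\begin{proof}
By Proposition \ref{key}, $e_1=\inf_{\{A=1\}}E$ is finite. By \eqref{Einf}, for large $t$ the function $u_1=u(t)$ has $A(u_1)>1$ and $E(u_1)+1<e_1$. For large $n$ we minimize
\[
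J(v)=E(v)+\frac1{\sqrt n}\Big(\int e^{n(v-u_1)}+\oint e^{n(v-u_1)}\Big)\qquad\text{on }\{A\ge1\}.
\]
On this set $E\ge-C(1+\log A+L)$, by \eqref{Dlow}. So $\int e^{nv}$ is bounded along a minimizing sequence. This bounds $A$ and keeps $|\xi|$ away from $1$. By Proposition \ref{key} the sequence is bounded in $H^1$, and a minimizer $v$ exists.

For large $n$ we have $E(v)\le J(u_1)\le E(u_1)+1<e_1$, so $A(v)>1$. Hence $v$ is a free critical point of $J$. It is smooth and solves
\[
\Delta v-K_0=\sqrt n\,e^{n(v-u_1)},\qquad\de_\nu v=he^v-\sqrt n\,e^{n(v-u_1)} .
\]
Thus $\psi=e^{-v}$ is a barrier. At a positive maximum of $v-u_1$ we would have $\sqrt n\le\Delta u_1-K_0$ if the point is interior, and $\de_\nu u_1\le\max|h|e^{u_1}-\sqrt n$ if it is on the boundary. Both fail for large $n$, so $v\le u_1$.
\end{proof}

\subsection{Uniform growth}
Following Barles and Perthame \cite{BP}, define
\[
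W(x)=\limsup_{y\to x,\ t\to\infty}w(y,t).
\]
This function is upper semicontinuous, nonnegative, and lies below the barriers of Lemma \ref{pen}. We must show that $W\equiv0$.

\begin{lemma}\label{touch}
Let $\psi$ be $C^2$ near $x$, with $W\le\psi$ there and $W(x)=\psi(x)>0$. Then either $P(\psi)(x)\ge0$, or $x\in\de\S$ and $\de_\nu\psi(x)\le-h(x)$.
\end{lemma}

\begin{proof}
Suppose not, and add $\operatorname{dist}(\cdot,x)^4$ to $\psi$. There are a small closed ball $B$ of $\S$ centered at $x$, and $\delta,\eta>0$, with the following properties: $\psi+a>0$ and $(\psi+a)^2P(\psi+a)\le-\eta$ in $B$ for $|a|\le\delta$; $\de_\nu\psi>-h$ on $B\cap\de\S$; and $W\le\psi-2\delta$ on the relative boundary of $B$.

For all large times, $w\le\psi+\delta$ in $B$ and $w\le\psi-\delta$ on its relative boundary. For any large $t_0$ we compare $w$ with the supersolution $\psi+\delta-\eta(t-t_0)$. This gives $w\le\psi-\delta$ in $B$ at time $t_0+2\delta/\eta$. Hence $W(x)\le\psi(x)-\delta$, a contradiction.
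\end{proof}

In particular a barrier cannot touch $W$ from above. So a continuous family of barriers which starts above $W$ stays above $W$.

\begin{lemma}\label{ign}
Let $\psi_\sigma$, $0\le\sigma\le1$, be a continuous path in $C^2(\S)$, consisting of barriers for $\sigma<1$. Assume that $W\le\psi_0$, $\min\psi_1=0$ and $\de_\nu\psi_1>-h$. Then $h$ is positive somewhere and $W\equiv0$.
\end{lemma}

\begin{proof}
We have $W\le\psi_1$. For $\sigma<1$ the function $\log\psi_\sigma+\tau$ is superharmonic, so $\psi_\sigma e^\tau\ge\min_{\de\S}\psi_\sigma$. Hence $\psi_1$ vanishes at some $p\in\de\S$. As $p$ is a minimum point,
\[
h(p)>-\de_\nu\psi_1(p)\ge0,\qquad W\le C\operatorname{dist}(\cdot,p)^2\ \text{ on }\de\S .
\]

\emph{Step 1: $W=0$ near $p$.} Take a conformal coordinate centered at $p$, on $B^+=\{|z|\le r,\ \operatorname{Im}z\ge0\}$ with $r\le1$, and write $g_0=e^{2\gamma}|dz|^2$. We may assume that $h\ge c>0$ on $I=[-r,r]$. For $\alpha\ge2$ and $0<\e\le r$ let
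\[
\Psi_\alpha=Me^{\gamma+r^2-|z|^2}\Big(\frac{|z+i\e|}r\Big)^\alpha .
\]
Choose $M$, independent of $\alpha$ and $\e$, so that $\Psi_\alpha>W$ on $|z|=r$ and $\Psi_2\ge W$ on $I$. We have $P(\Psi_\alpha)<0$. Therefore $W\le\Psi_2$ in $B^+$, since otherwise a multiple of $\Psi_2$ would touch $W$ from above at an interior point.

Along $I$ the geodesic curvature of $\Psi_\alpha^{-2}g_0$ equals
\[
e^{-\gamma}\Psi_\alpha\frac{\alpha\e}{|z+i\e|^2}\le M\alpha2^{\alpha}r^{-2}\e .
\]
Given $\alpha_1$, this is less than $h$ for all $\alpha\in[2,\alpha_1]$ if $\e$ is small. By Lemma \ref{touch}, no contact with $W$ occurs as $\alpha$ increases from $2$ to $\alpha_1$. Letting $\e\to0$ and then $\alpha_1\to\infty$, we get $W=0$ for $|z|<r$.

\emph{Step 2: $W=0$ everywhere.} Let $H$ be the harmonic extension of a smooth function $\eta\ge0$, $\eta\not\equiv0$, supported in the interior of $I$. By Hopf's lemma, $\de_\nu H\le-c<0$ on $\{\eta=0\}$. Suppose $W\not\equiv0$. For $s\ge0$ put $\Lambda_s=\max We^{sH-2\tau}$, so that $\Lambda_s\ge\Lambda_0>0$.

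The function $\psi=\Lambda_se^{2\tau-sH}$ touches $W$ from above, and $P(\psi)=(K_0-2)\psi<0$. By Lemma \ref{touch} the contact point is on $\de\S$. There $W>0$, so $\eta=0$ and
\[
-h\ge\de_\nu\psi\ge\Lambda_s(cs-C).
\]
This is impossible for large $s$.
\end{proof}

\begin{proposition}\label{W0}
The function $h$ is positive somewhere, and $\min_\S u(t)\to+\infty$.
\end{proposition}

\begin{proof}
It suffices to find a path as in Lemma \ref{ign}. Assume that there is none. The operator $P$ is homogeneous of degree one and superadditive, because $(w,X)\mapsto|X|^2/w$ is convex for $w>0$. Thus
\begin{equation}\label{sup}
P(a-b)\le P(a)-P(b)\qquad\text{whenever }a>b>0 .
\end{equation}

\emph{Case $\chi\ge0$.} Let $\psi$ be given by Lemma \ref{pen}. By \eqref{sup}, $\psi-\sigma$ is a barrier for $0\le\sigma<\min\psi$. This is a path of the required kind, a contradiction.

\emph{Case $\chi<0$.} We first show that \eqref{ell} has a solution. Let $b=ce^{-2\tau}$, with $c$ so small that $b\le1$ and $\de_\nu b<1$. Note that $P(b)>0$. Choose $M\ge2+\max W$ such that $P(M+q_{h-\e})<0$ for all $\e\in(0,1]$.

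Let $w_\e$ solve \eqref{weq}, with $K=\lambda=0$, boundary curvature $h-\e$ and initial value $M+q_{h-\e}$. By comparison, $w_\e$ is nonincreasing in time, so $P(w_\e)\le0$. By \eqref{sup}, the functions $w_\e(t)-\e b$ are barriers as long as they are positive. They start above $W$, and their normal derivative is always greater than $-h$. By our assumption they remain positive.

Hence $\e b<w_\e\le M+q_{h-\e}$. By Theorem \ref{T2}, $-\log w_\e$ converges to a solution $u_\e$ of \eqref{ell} with data $0$ and $h-\e$. The functions $u_\e$ are uniformly bounded from below. Their energies are uniformly bounded from above, since the initial energies are. By Lemma \ref{area} and Proposition \ref{key} they are bounded in $H^1$. A weak limit as $\e\to0$ is a smooth solution $u_*$ of \eqref{ell}. So $w_*=e^{-u_*}$ satisfies $P(w_*)=0$ and $\de_\nu w_*=-h$.

As $K_0=-1$, the energy is bounded from below on $\{v\le u_*\}$. By \eqref{Einf} and Lemma \ref{pen}, there is a barrier $\psi\ge W$ with $\psi<w_*$ somewhere. By \eqref{sup}, the functions $(1+\sigma)\psi-\sigma w_*$ are barriers until their minimum reaches zero, and this happens for a finite $\sigma$. Their normal derivative stays greater than $-h$. We have again found a path, a contradiction.
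\end{proof}

\subsection{The rate of growth}

\begin{proof}[Proof of Theorem \ref{T3}]
By Proposition \ref{W0}, only the asymptotics remain to be proved. Sub- and supersolutions now refer to \eqref{gen}.

\emph{Step 1: lower bound.} Let $H$ be the harmonic extension of a smooth function $0\le\eta\le1$, $\eta\not\equiv0$, with compact support in $\{h>0\}$. Let
\[
V=s(t)H-2\tau,\qquad e^{2s(t)}=e^{2s_0}+2(t-t_0),\quad s_0>0 .
\]
Then $e^{2V}V_t\le1\le\Delta V-K_0$. We claim that $\de_\nu V\le he^{s\eta}$ if $s_0$ is large. By Hopf's lemma there is $\eta_0>0$ such that $\de_\nu H\le-c$ on $\{\eta\le\eta_0\}$, and there $he^{s\eta}\ge-\max|h|$. On $\{\eta\ge\eta_0\}$ we have $he^{s\eta}\ge ce^{s\eta_0}$, while $\de_\nu V\le C(1+s)$. The claim follows.

Choose $t_0$ with $u(t_0)\ge s_0$. By comparison, $u\ge V\ge\frac12H\log t-C$ for $t\ge t_0$. Letting $\eta$ increase to the indicator function of $\{h>0\}$, we obtain the lower bound.

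\emph{Step 2: a preliminary upper bound.} Let $\zeta\ge0$ be smooth, with $\de_\nu\zeta=0$ and with trace vanishing exactly on $\{h\ge0\}$. Put $\rho=\tau+\zeta$. We claim that
\begin{equation}\label{up}
e^{2u}\le C(1+t)\rho^{-2}.
\end{equation}
Define $\e=\e_0e^{-\beta t}$, $r=\rho+\e$, $\Lambda=1+\log(r/\e)$ and $e^{2V}=a\Lambda r^{-2}$. As a function of $\rho$, $V$ has first derivative in $[-1/r,-1/(2r)]$ and second derivative at most $r^{-2}$. Therefore
\[
\Delta V-K_0\le\frac{C_1}{r^2},\qquad\de_\nu V\ge\frac{c_1}r,\qquad e^{2V}V_t=\frac{a\beta(\rho+2\Lambda\e)}{2r^3}\ge\frac{a\beta}{2r^2},
\]
with $c_1,C_1>0$ independent of $a$, $\beta$ and $\e_0\le1$. Where $h\ge0$ we have $e^V=\sqrt a/r$. So $V$ is a supersolution if $\sqrt a\max h\le c_1$ and $a\beta=2C_1$. Moreover $V(0)\to\infty$ uniformly as $\e_0\to0$. Thus $u\le V$ for small $\e_0$, which gives \eqref{up}.

\emph{Step 3: upper bound.} Now let $H$ be the harmonic extension of a smooth function $0\le\eta\le1$ with compact support in $\{h<0\}$, and fix $\delta>0$. On the compact set $\Omega=\{H\ge\delta\}$ we have $\rho\ge c$, and $h\le-c$ on $\Omega\cap\de\S$. For $t\ge1$ consider
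\[
V=\tfrac12(1+\delta-H)\log t+\tau+M .
\]
Then $V_t\ge0\ge\Delta V-K_0$. For large $M$, on $\Omega\cap\de\S$,
\[
he^V\le-ce^Mt^{\delta/2}<-C(1+\log t)\le\de_\nu V .
\]
For large $M$ we also have $u\le V$ at $t=1$, and on $\{H=\delta\}$ by \eqref{up}. Hence $u\le V$ in $\Omega$. Using \eqref{up} outside $\Omega$, we get $\limsup2u/\log t\le1+\delta-H$ locally uniformly in the interior. Now let $\delta\to0$, and let $\eta$ increase to the indicator function of $\{h<0\}$.

\emph{Step 4: the case $h>0$.} Let $g_{\rm hyp}$ be the complete conformal metric of curvature $-1$ in the interior. Its conformal factor tends to infinity at $\de\S$. So comparison gives $g(t)\le(2t+C)g_{\rm hyp}$, as in the theory of instantaneously complete flows \cite{GT}.

Let $V_j$ solve $\Delta V_j=K_0+e^{2V_j}$, with $V_j=j$ on $\de\S$. The metrics $e^{2V_j}g_0$ increase to $g_{\rm hyp}$. For fixed $j$ and large $M$, the Ricci flow $(M+2(t-t_0))e^{2V_j}g_0$ has geodesic curvature at most $C_j/\sqrt M<h$ for $t\ge t_0$. By Proposition \ref{W0} it starts below $g(t_0)$ if $t_0$ is large, and so it stays below $g(t)$. Hence $g(t)/2t\to g_{\rm hyp}$ locally uniformly. Interior parabolic estimates in the time variable $\log t$ give smooth convergence.
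\end{proof}

\section{A threshold result}

In this section $\S$ is the disk, $K\ge0$, and we consider \eqref{flow}. Finding equilibria on the border between two open regimes is a classical device for semilinear heat equations; see \cite{NST}. Here expansion is detected by an explicit criterion.

\begin{lemma}\label{crit}
A solution expands if and only if, at some time,
\begin{equation}\label{cr}
\pi\log\frac A{2\pi}-E>2\pi .
\end{equation}
The area of a threshold solution stays between two positive constants.
\end{lemma}

\begin{proof}
Expansion implies \eqref{cr}, since $E$ is nonincreasing. Conversely, $K\ge0$ gives $m\ge D-E$. By \eqref{id} and \eqref{ono},
\[
\frac12\frac{dA}{dt}\ge\pi\log\frac A{2\pi}-E-2\pi .
\]
Once the right side is positive it increases, so $dA/dt\ge c>0$ from then on. By Theorem \ref{T2}, the solution expands.

For a threshold solution \eqref{cr} always fails, and this bounds $A$ from above. By Proposition \ref{key} there is $a_0>0$, depending on the initial energy, such that $A\le a_0$ implies $m\le\pi$, and so $dA/dt\le-2\pi$. If $A$ ever reached $a_0$, the solution would shrink.
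\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We start with (2). If it fails, then by comparison both $u_1\le u_2$ are threshold solutions. The strong maximum principle gives $d=u_2-u_1>0$ for $t>0$.

For large $t$ choose $\phi$ with $\xi(u_2(t)_\phi)=0$. As in the proof of Proposition \ref{mid}, $(u_2)_\phi$ is bounded on $\S\times[t-\frac12,t]$, uniformly in $t$. The function $(u_1)_\phi$ lies below it and has area at least $c$, so $|\xi((u_1)_\phi)|\le r<1$ on this interval. By Proposition \ref{key} and Lemma \ref{reg}, $u_1(t)_\phi$ is uniformly bounded too. Hence $d\le C$, and the metrics $g_1(t)$ satisfy a uniform Poincar\'e inequality.

Subtracting the two equations, we get
\[
e^{2u_1}\big(e^{2d}d_t+(e^{2d}-1)\de_tu_1\big)=\Delta d+Ke^{2u_1}(e^{2d}-1),\qquad\de_\nu d=he^{u_1}(e^d-1).
\]
Let $Z=e^d+\log(e^d-1)$, whose derivative with respect to $d$ is $e^{2d}/(e^d-1)$. We divide by $e^d-1$ and integrate by parts:
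\begin{align*}
\int e^{2u_1}Z_t+\int e^{2u_1}(e^d+1)\de_tu_1&=\int e^{-3d}|\nabla Z|^2+\oint he^{u_1}+\int Ke^{2u_1}(e^d+1)\\
&\ge c\|\nabla Z\|^2+m .
\end{align*}
Here and below $m$, $A$, $N$ refer to $u_1$. By \eqref{id}, $m\ge2\pi-CN$. Let $\hat Z$ be the $g_1$-average of $Z$. By the Poincar\'e inequality,
\begin{align*}
A\,\frac{d\hat Z}{dt}&=\int e^{2u_1}Z_t+2\int e^{2u_1}(Z-\hat Z)\,\de_tu_1\\
&\ge2\pi+c\|\nabla Z\|^2-CN(1+\|\nabla Z\|)\ge\pi-CN^2 .
\end{align*}
Since $N\in L^2$ and $c\le A\le C$, we get $\hat Z\to+\infty$. This contradicts $d\le C$, and (2) is proved.

We turn to (1). The expanding data form an open set, by Lemma \ref{crit} and continuous dependence. A shrinking solution has $\min w\to\infty$, by Theorem \ref{T2}. So by Lemma \ref{bar}(1) the shrinking data also form an open set, which contains $M_0+q_h$. If $w_0$ is a threshold datum, then $w_0+s$ is admissible and shrinks for all $s>0$, by (2). This proves density.

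To find expanding data, we first find a smooth $u$ satisfying \eqref{cr}. If $K\not\equiv0$, a large constant will do. Otherwise take $u=s\zeta$ with $s$ large, where $\zeta\ge0$ has nonzero trace supported in $\{h>0\}$. Next we make $w=e^{-u}$ admissible by adding
\[
\e\,\beta\big(\operatorname{dist}(\cdot,\de\S)/\e\big)\,(\de_\nu w+h).
\]
Here $\beta$ is smooth with compact support, $\beta(0)=0$, $\beta'(0)=1$, and $\de_\nu w+h$ is extended constantly along normals. This correction tends to zero uniformly and in $H^1$ as $\e\to0$, so \eqref{cr} persists.

Finally we prove (3). The shrinking and expanding data just constructed can be taken $G$-invariant. In the variable $w$, the segment joining them consists of $G$-invariant admissible data. It is connected, so it contains a threshold datum. Along any $G$-invariant solution the barycenter is fixed by $G$, and hence is zero. By Lemma \ref{crit} and Proposition \ref{mid}, every $G$-invariant threshold solution converges to a solution of \eqref{ell}.
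\end{proof}

\end{document}
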